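\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Bo}{\mathfrak{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ex}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
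\renewcommand{\Im}{\operatorname{Im}}

\title{Natural Boundaries and the Failure of Quantum Resurgence\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that semiclassical expansions of Schr\"odinger equations with algebraic data need not be resurgent in higher dimensions.
We construct a real polynomial potential on $\RR^{12}$ with a unique, nondegenerate global minimum, and a bounded rational observable whose ground state expectation value has a non-resurgent expansion.
The first Borel singularity is logarithmic, but the coefficient of the logarithm has a whole circle as its natural boundary: up to a bounded function, it is Ramanujan's modular discriminant.
We deduce that the expansion of the ground state energy is non-resurgent for a self-adjoint Schr\"odinger operator with a smooth rational potential, and for a self-adjoint elliptic operator of second order with polynomial coefficients.
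\end{abstract}

{\small\noindent\textbf{2020 MSC:} 81Q20 (primary), 34M60, 81Q15, 30B40, 40G10, 11F11}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the Schr\"odinger equation in several variables,
\begin{equation}
 -\hbar^2\Delta\psi+Q(x,\hbar)\,\psi=E\,\psi,\qquad x\in\RR^d ,
\end{equation}
where $Q$ is a polynomial in $\hbar$ whose coefficients are real rational functions without real poles.
Suppose that $V=Q(\cdot,0)$ is confining and has a unique, nondegenerate global minimum.
Then the ground state is described by a formal WKB solution $e^{-U/2\hbar}\sum_jA_j(x)\hbar^j$.
Its energy, and the expectation value of any observable, are formal series $\hat f=\sum c_j\hbar^j$.
These are the series of Rayleigh--Schr\"odinger perturbation theory.
They usually diverge, but the \emph{Borel transform}
\begin{equation}\label{eq:borel}
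 \Bo[\hat f](t):=\sum_{j\ge0}c_j\,t^j/j!
\end{equation}
converges near $t=0$.

The principle of \emph{quantum resurgence} is the expectation that, for algebraic data, such a Borel transform continues indefinitely and meets only isolated singularities.
Each singularity then carries a new divergent series, its instanton series, which is again resurgent and can be resummed in most directions.
This is what allows one to recover non-perturbative information from perturbation theory.
The principle is used in any number of degrees of freedom, but its mathematical theory has been developed mainly for $d=1$.

\paragraph{Main Results.}
We prove that the principle fails in higher dimensions, already for ground states of self-adjoint operators.
Let $\mathfrak D(T)=e^{2\pi\ii T}\prod_{j\geq1}(1-e^{2\pi\ii jT})^{24}$ be the modular discriminant, and transplant it to the unit disc $\DD$:
\begin{equation}\label{eq:Theta}
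 \Theta(\tau):=\frac{1}{\mathfrak D(\ii)\,(1-\tau)^{12}}\;\mathfrak D\Big(\ii\,\frac{1+\tau}{1-\tau}\Big).
\end{equation}
We say that a series has a \emph{natural barrier} if there is a path such that its Borel transform cannot be continued along this path or along any path close to it.
This excludes resurgence in the senses of \cite{KaSa,Nik}; see \S\ref{ss:barriers}.

\medskip\noindent
\textbf{Theorem \ref{thm:main}} (summary).
{\itshape
There are a real polynomial $V$ on $\RR^{12}$, independent of $\hbar$, with $V\geq|x|^2$ and $V=|x|^2+O(|x|^4)$ at $0$, and a bounded real rational function $R$ without real poles, with the following properties.

\smallskip\noindent\textup{\bfseries(1)}
Let $\hat R$ be the expansion of the expectation value of $R$ in the ground state of $-\hbar^2\Delta+V$.
Then $\hat R$ has a natural barrier.
More precisely, there are $0<4b<a$ and an integer $\nu$ such that
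\[
 \Bo[\hbar\hat R](t)=\varphi(t+b)\log(1+t/b)+\big(\text{holomorphic for }|t|<3b\big),
\]
where $\varphi(t)-\Theta\big((t/a)^\nu\big)$ is bounded and holomorphic for $|t|<a$.
The circle $|t|=a$ is the natural boundary of $\varphi$.

\smallskip\noindent\textup{\bfseries(2)}
For almost every $\epsilon\in\RR$, the expansion of the lowest eigenvalue of $-\hbar^2\Delta+V+\epsilon\hbar^2R$ has a natural barrier.

\smallskip\noindent\textup{\bfseries(3)}
There are real polynomials $\mu(x)>0$ and $\tilde Q(x,\hbar)$, with $\tilde Q(\cdot,0)=\mu^2V$, such that the expansion of the lowest eigenvalue of $-\hbar^2\operatorname{div}(\mu^2\nabla)+\tilde Q$ does not have an endlessly continuable Borel transform.
}

\medskip
Thus the first Borel singularity in (1) is of the most ordinary kind, yet its instanton series is Borel summable in no direction.
Adding harmonic oscillators gives the same result in every dimension $d\geq12$.

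The proof needs either a rational function, as in (1) and (2), or a variable mass, as in (3).
It does not decide whether the \emph{energy} of $-\hbar^2\Delta+V$ is resurgent for every polynomial $V$.
It also leaves open the dimensions $2\le d\le11$ and the case of generic $V$.

\paragraph{Context.}
The picture in which Borel singularities sit at the actions of complex classical trajectories goes back to Balian--Bloch \cite{BB} and Balian--Parisi--Voros \cite{BPV}; see also Pham \cite{Pham}.
In dimension one it was turned into a resurgence conjecture by Voros \cite{Voros} and \'Ecalle \cite{Ecalle}, and applied to eigenvalues by Delabaere--Dillinger--Pham \cite{DDP}.
Our starting point is Nikolaev's paper \cite{Nik}, which addresses that conjecture on compact Riemann surfaces, for potentials that are meromorphic in $x$ and polynomial in $\hbar$.
There the Borel plane is described through the complex flow of a vector field on a curve.

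In several dimensions there are large-order computations \cite{BBW} and Borel summability theorems such as \cite{Harge}.
Kontsevich and Soibelman \cite{KoSo} expect resurgence for a large class of quantum wave functions and path integrals in any dimension; see \cite{LLT} for heat kernels.
We do not claim that our examples belong to the particular class singled out in \cite{KoSo}.
They show that algebraicity, self-adjointness and nondegeneracy together are not enough.

Non-resurgence is easy to obtain if a natural boundary is put into the coefficients.
For instance, the formal solution of $\hbar y'=y-g(x)$ has Borel transform $g(x+t)$; compare \cite[\S1]{KaSa}.
It is also well known that polynomial flows can have natural boundaries in complex \emph{time} \cite{Halphen,CTW}.
We know of no published example of a natural boundary in the Borel plane of a self-adjoint Schr\"odinger operator with algebraic data.

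\paragraph{Null directions.}
The Laplacian of $\CC^N=\RR^{2N}$ annihilates holomorphic functions.
If the phase $U$ were linear in the antiholomorphic coordinates, the WKB amplitude would therefore have no quantum corrections, and would be governed by an arbitrary holomorphic vector field.
This is the triangular structure of Martin--Siggia--Rose \cite{MSR}.
The moments of a null observable would then be generated by a classical solution, as in Brown's summation of threshold amplitudes \cite{Brown}.

A real phase must also contain the complex conjugate terms, and these destroy the triangular structure.
We double one variable so that the conjugate terms vanish to high order along a complex subspace.
The main estimate of the paper shows that their total effect on the Borel transform stays bounded up to the natural boundary.

\paragraph{Narrative outline of the proof.}
We take $V=\frac14|\nabla U|^2$, where $U$ is a real polynomial whose complexified gradient flow contains the Darboux--Halphen system.
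On a complex line $\{\sigma x_0\}$, the square of the leading amplitude is $\Theta(\sigma^\nu)$.
For a suitable polynomial $\ell$, the expectation value of $a/(a-\ell)$ is the formal Laplace transform of a series $G=\sum G_j(\sigma)\hbar^j$ with $G_0=\Theta(\sigma^\nu)$.
This identifies the Borel variable with $t=a\sigma$.

The heart of the proof is the bound
\[
 |G_j(\sigma)|\le C^{j+1}\,j!\,(1-|\sigma|)^{-6-j/4}.
\]
In the Borel plane, $G_j$ is integrated $j$ times, which gains more powers of $1-|\sigma|$ than this bound loses.
To prove the bound we solve the transport equations along complex time contours that go around the cusps of the modular curve, where the linearised flow would otherwise amplify errors exponentially.

The function $a/(a-\ell)$ has real poles.
One more oscillator lets us recover its expectation value as the first Borel singularity of a smooth observable, which gives (1).
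Finally, a perturbation of order $\hbar^2$ makes the Borel transform of the energy entire in the coupling $\epsilon$.
A Hartogs argument then transfers the obstruction from first-order perturbation theory to almost every $\epsilon$, which gives (2) and (3).

\section{Obstructions to Resurgence}

This section fixes the terminology and proves two general facts about analytic continuation.

\paragraph{Baseline notation.}
A series $\sum c_j\hbar^j$ is of \emph{factorial type} if $|c_j|\le C^{j+1}j!$.
The norms $\sum_j|c_j|\kappa^j/j!$, $\kappa>0$, are submultiplicative.
We use them without comment to bound products, exponentials and inverses.
The more common Borel transform is the derivative of \eqref{eq:borel}, and multiplication by $\hbar$ corresponds to integration from $0$.
Neither operation changes the set of paths along which a germ can be continued.

\subsection{Endless Continuation and Natural Barriers}\label{ss:barriers}

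In this section a \emph{path} is a continuous map $\wp:[0,1]\to\CC$ with $\wp(0)=0$.
It is \emph{admissible} for a germ $\Phi\in\CC\{t\}$ if $\Phi$ continues analytically along it.
Admissible paths form an open set in the uniform topology.

\begin{defn}[natural barrier]
A germ has a \emph{natural barrier} if its admissible paths are not dense in the space of all paths.
A series of factorial type has a natural barrier if its Borel transform does.
\end{defn}

Following \cite[Definition 1.1]{KaSa}, a germ is \emph{endlessly continuable} if for every $L$ there is a finite set $F_L$ such that every Lipschitz path of length less than $L$ with $\wp((0,1])\cap F_L=\emptyset$ is admissible.
Such a germ has no natural barrier.
Neither does a germ that continues to an endless Riemann surface in the sense of \cite{Nik}.
At each regular point of such a surface only countably many rays are obstructed \cite[\S1.3]{Nik}, so every path can be approximated by admissible polygons.

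We need the following consequence of \cite[Theorem 1.3]{KaSa}, and only for part (3) of the main theorem.

\begin{theorem}[Kamimoto--Sauzin]\label{thm:KS}
The series with endlessly continuable Borel transform form an algebra.
It contains the inverse of each of its elements with nonzero constant term.
\end{theorem}

\begin{lem}\label{lem:barrier}
Let $0<4b<a$, and let $\varphi$ be holomorphic for $|t|<a$ with natural boundary $|t|=a$.
If $\Phi(t)-\varphi(t+b)\log(1+t/b)$ extends holomorphically to $|t|<3b$, then $\Phi$ has a natural barrier.
\end{lem}

\begin{proof}
Suppose not.
Then there is an admissible path $\wp$ ending outside the closed disc $|t+b|\le a$.
Let $\gamma$ be the circle $|t+b|=b$, based at $0$.
Approximate the path ``$\gamma$, then $\wp$'' by an admissible path ``$\gamma'$, then $\wp'$'', and let $t'$ be the junction point, which is close to $0$.
If the approximation is good enough, the path ``$[0,t']$, then $\wp'$'' is admissible too, by openness.
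The two determinations of $\Phi$ at $t'$ differ by $2\pi\ii\,\varphi(t+b)$, and both continue along $\wp'$.
So $\varphi(t+b)$ continues along a path leaving the disc $|t+b|<a$, a contradiction.
\end{proof}

\subsection{Entire Families}

The next lemma is a classical argument of Hartogs type.
Its use to pass from a Taylor coefficient to a generic parameter is in the spirit of \cite{PM}.

\begin{lem}\label{lem:hartogs}
Let $\Phi(t,\epsilon)=\sum_\alpha\Phi_\alpha(t)\epsilon^\alpha$ be holomorphic on $\{|t|<r\}\times\CC^N$.
For almost every $\epsilon\in\RR^N$, every path admissible for $\Phi(\cdot,\epsilon)$ is admissible for all the $\Phi_\alpha$.
\end{lem}

\begin{proof}
By an \emph{element} we mean a holomorphic function $\sum_jc_j(\epsilon)(t-t_0)^j$ on a set $\{|t-t_0|<r_0\}\times\CC^N$, with $t_0\in\mathbb Q[\ii]$.
By Cauchy's inequalities the functions $j^{-1}\log|c_j|$ are locally uniformly bounded above, and their upper limit $u$ is at most $-\log r_0$ everywhere.
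The upper semicontinuous regularisation $u^*$ is plurisubharmonic, or identically $-\infty$, and it is bounded above on $\CC^N$.
Hence it is a constant $-\log r^*$.

By Hartogs' lemma, the element extends to $\{|t-t_0|<r^*\}\times\CC^N$.
By the Bedford--Taylor theorem on negligible sets \cite{BT}, $u=u^*$ outside a pluripolar set, and such a set meets $\RR^N$ in a null set.
Outside this null set, the series in $t$ has radius of convergence exactly $r^*$.

Starting from $\Phi$, extend in this way and re-expand at points of $\mathbb Q[\ii]$, repeatedly.
This produces countably many elements.
Let $\epsilon$ lie outside all their null sets.
The continuation of $\Phi(\cdot,\epsilon)$ along an admissible path is obtained by finitely many re-expansions at points of $\mathbb Q[\ii]$.
By induction, each disc of convergence in this chain is the disc of an element.
So the same chain of discs continues $\Phi$ as a function of $(t,\epsilon)$, and hence continues each $\Phi_\alpha$.
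\end{proof}

\section{The Geometry of the Halphen Flow}

Here we describe the classical dynamics responsible for the natural boundary, and bound its linearisation.

\subsection{The Modular Solution}

The \emph{Darboux--Halphen system} for $\omega=(\omega_1,\omega_2,\omega_3)$ is
\begin{equation}\label{eq:halphen}
 \omega_1'=\omega_1\omega_2+\omega_1\omega_3-\omega_2\omega_3\qquad\text{and cyclically}.
\end{equation}
We recall two classical facts \cite{Halphen,Ohyama}.
First, put $\one=(1,1,1)$.
If $\omega$ is a solution and $\gamma$ is a M\"obius map, then
\begin{equation}\label{eq:mobius}
 \omega|\gamma:=\gamma'\cdot(\omega\circ\gamma)+\frac{\gamma''}{2\gamma'}\,\one
\end{equation}
is a solution.
Second, the Jacobi theta constants give a solution $u=2\frac{d}{dT}(\log\vartheta_2,\log\vartheta_3,\log\vartheta_4)$ on the upper half-plane $\HH$.
For $g\in SL_2(\ZZ)$, the solution $u|g$ is a permutation of $u$.
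By the product formulas, $u$ is a power series in $e^{\ii\pi T}$ with polynomially growing coefficients, and
\begin{equation}\label{eq:uexp}
 u=(\tfrac{\ii\pi}{2},0,0)+4\pi\ii\,(0,1,-1)\,e^{\ii\pi T}+O(e^{2\ii\pi T}),
 \qquad u_1+u_2+u_3=\tfrac14\,\mathfrak D'/\mathfrak D .
\end{equation}

The system is a gradient flow; compare \cite{CH}.
Indeed, it reads $\omega'=(\one\one^{\mathsf T}-2\,\mathrm{Id})\nabla(\omega_1\omega_2\omega_3)$.
Factor the invertible symmetric matrix $\one\one^{\mathsf T}-2\,\mathrm{Id}$ as $SS^{\mathsf T}$ over $\CC$, and put $\omega=Sz$.
Then \eqref{eq:halphen} becomes
\[
 z'=F(z),
\]
where $F$ is the gradient of a cubic form.
So $F$ is homogeneous quadratic, and its Jacobian matrix $F'$ is \emph{symmetric}.

Let $\gamma_0(\tau)=\ii\frac{1+\tau}{1-\tau}$, and define on $\DD$
\[
 Z:=S^{-1}(u|\gamma_0),\qquad z_0:=Z(0),\qquad \Lambda(\tau):=\int_0^\tau\operatorname{tr}F'(Z(\tau'))\,d\tau' .
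\]
Let $\Gamma=SL_2(\ZZ)\circ\gamma_0$, a set of M\"obius maps $\DD\to\HH$, and let $\mathcal F\subset\HH$ be the closed standard fundamental domain.
For $\gamma\in\Gamma$, the solution $u|\gamma$ is a permutation of $SZ$.
The hyperbolic distance from $0$ to $\tau$ is at most $\log\frac{2}{1-|\tau|}$, and $\Im\gamma(0)\le1$.
Therefore
\begin{equation}\label{eq:gammabounds}
 \Im\gamma(\tau)\le\frac{2}{1-|\tau|},\qquad
 |\gamma'(\tau)|=\frac{2\Im\gamma(\tau)}{1-|\tau|^2},\qquad
 \Big|\frac{\gamma''(\tau)}{2\gamma'(\tau)}\Big|\le\frac1{1-|\tau|},
\end{equation}
the last because the pole of $\gamma$ lies on the unit circle.

\begin{lem}\label{lem:Theta}
We have $e^{2\Lambda}=\Theta$, and
\[
 |Z(\tau)|\le C(1-|\tau|)^{-2},\qquad|\Lambda(\tau)|\le C(1-|\tau|)^{-1},\qquad|e^{\Lambda(\tau)}|\le C(1-|\tau|)^{-3}.
\]
Both $\Theta$ and $\Lambda$ have real Taylor coefficients and are unbounded near every point of $\partial\DD$.
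\end{lem}

\begin{proof}
Choose $\gamma\in\Gamma$ with $\gamma(\tau)\in\mathcal F$.
Since $u$ is bounded on $\mathcal F$, the bound on $Z$ follows from \eqref{eq:mobius} and \eqref{eq:gammabounds}.
Integration gives the bound on $\Lambda$.

The divergence of \eqref{eq:halphen} is $2(\omega_1+\omega_2+\omega_3)$.
By \eqref{eq:mobius} and \eqref{eq:uexp}, $2\Lambda'$ is thus the logarithmic derivative of $(\gamma_0')^6\cdot\mathfrak D\circ\gamma_0$.
So $e^{2\Lambda}=\Theta$, which is positive on $(-1,1)$.

With $T=\gamma_0(\tau)$ we have $(1-|\tau|^2)^6|\Theta(\tau)|=(\Im T)^6|\mathfrak D(T)|/\mathfrak D(\ii)$.
This is bounded and $SL_2(\ZZ)$-invariant, because $\mathfrak D$ is a cusp form of weight $12$.
It equals $1$ on the orbit of $\tau=0$, which accumulates at every point of $\partial\DD$.
The remaining claims follow.
\end{proof}

\subsection{Contours Around the Cusps}

The \emph{cusp discs} are the sets $\gamma^{-1}\{\Im T>2\}$, $\gamma\in\Gamma$.
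They are Euclidean discs internally tangent to $\partial\DD$, and they form a locally finite family in $\DD$.
Their closures are pairwise disjoint and do not contain $0$.
On each of them the \emph{height} $\Im\gamma$ is well defined, and its superlevel sets are smaller discs with the same point of tangency.

\begin{lem}\label{lem:contour}
For every $\tau_*\in\DD$ there is a piecewise smooth contour from $0$ to $\tau_*$ such that:
\begin{enumerate}
\item[(a)] $|\tau|\le|\tau_*|$ along the contour;
\item[(b)] the length of the contour from any of its points $\tau$ to the end is at most $3|\tau_*-\tau|$;
\item[(c)] once the contour enters a cusp disc it stays there, and its height does not decrease.
\end{enumerate}
\end{lem}

\begin{proof}
Call an \emph{obstacle} any cusp disc not containing $\tau_*$.
If $\tau_*$ lies in a cusp disc, add as an obstacle the smaller disc on which the height exceeds that of $\tau_*$.
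The obstacles are disjoint and contain neither $0$ nor $\tau_*$.
So the segment $[0,\tau_*]$ meets finitely many of them, each in a full chord.

Consider such an obstacle.
Its centre, and the two critical points of $|\tau|$ on its boundary circle, lie on the open ray from $0$ through its point of tangency.
The chord is not on this ray, for otherwise it would end on $\partial\DD$.
So the ray lies strictly on one side of the line of the chord, and the shorter arc with the same endpoints lies on the other side.
In particular $|\tau|$ is monotone on the shorter arc.
Replace each chord by this arc.
The resulting contour satisfies (a).

An arc shorter than a semicircle is at most $\pi/2$ times as long as its chord.
This gives (b) at points of the segment.
If $\tau$ lies on an arc ending at $\tau_1$, the remaining length is at most $\frac\pi2(|\tau-\tau_1|+|\tau_1-\tau_*|)$.
The arc projects orthogonally into its chord, so the angle at $\tau_1$ between $\tau$ and $\tau_*$ is at least $\pi/2$.
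Hence the remaining length is at most $\frac{\pi}{2}\sqrt2\,|\tau-\tau_*|\le3|\tau-\tau_*|$.

The only cusp disc that the contour can enter is the one containing $\tau_*$.
There the height does not decrease along the segment until it first reaches the height of $\tau_*$, because superlevel sets are convex.
It is constant on the final arc, if there is one.
This proves (c).
\end{proof}

Let $\mathsf K(\tau,\tau')$ be the propagator from $\tau'$ to $\tau$ of the linearised equation $v'=F'(Z(\tau))\,v$.

\begin{prop}\label{prop:propagator}
There are absolute constants $C$ and $M_0\in\mathbb N$ such that
\[
 \|\mathsf K(\tau,\tau')\|\le C(1-|\tau_*|)^{-M_0}
\]
whenever $\tau'$ precedes $\tau$ on the contour of Lemma \ref{lem:contour}.
\end{prop}

\begin{proof}
Call a quantity \emph{moderate} if it is bounded by a constant times a fixed power of $(1-|\tau_*|)^{-1}$.
Choose $\gamma\in\Gamma$ with $T':=\gamma(\tau')\in\mathcal F$, and put $T=\gamma(\tau)$ and $h=T-T'$.
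By (a), the hyperbolic distance between $T$ and $T'$ is at most $2\log\frac2{1-|\tau_*|}$.
Together with \eqref{eq:gammabounds}, this shows that $|h|$, $1/\Im T$ and $|\gamma'(\tau)/\gamma'(\tau')|$ are moderate.
By \eqref{eq:mobius}, up to conjugation by $S$ and a permutation, $\mathsf K(\tau,\tau')$ is $\gamma'(\tau)/\gamma'(\tau')$ times the propagator $\mathsf K_u(T,T')$ of the linearisation along $u$.

Differentiating \eqref{eq:mobius} with respect to $\gamma$ gives three solutions of that linearisation, namely $u'$, $hu'+u$ and $h^2u'+2hu+\one$.
Let $B(T)$ be the matrix with columns $e^{-\ii\pi T}u'$, $u$, $\one$.
By \eqref{eq:uexp}, it has an invertible limit at $\ii\infty$.
So the Wronskian $e^{\ii\pi T}\det B$ of the three solutions vanishes nowhere, and $B^{-1}$ is bounded on $\mathcal F$.
We obtain
\[
 \mathsf K_u(T,T')=B(T)\begin{pmatrix}e^{\ii\pi h}&h\,e^{\ii\pi T}&h^2e^{\ii\pi T}\\0&1&2h\\0&0&1\end{pmatrix}B(T')^{-1}.
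\]
The matrix $B(T)$ is moderate, since its Fourier coefficients grow polynomially.
It remains to bound $e^{\ii\pi h}$.
If $\Im T'\le2$, then $|e^{\ii\pi h}|\le e^{2\pi}$.
If $\Im T'>2$, then $\tau'$ lies in a cusp disc, so $\Im T\ge\Im T'$ by (c) and $|e^{\ii\pi h}|\le1$.
\end{proof}

\section{The WKB Method at the Bottom of a Well}

We now define the operators, and construct their formal ground states.

\subsection{The Schr\"odinger Equation}\label{ss:operator}

Put $M=M_0+5$, fix an even integer $m\geq400M$, and set
\[
 k=m^2,\qquad n=2k+m-1,\qquad\nu=n+1 .
\]
Write points of $\RR^{12}=\CC^6$ as $x=(x',\eta)$, with $x'=(z,p,q)\in\CC^3\times\CC\times\CC$.
A dot denotes the complex bilinear pairing.
Truncate the binomial expansion of $q^n$:
\[
 \chi(p,q):=\sum_{j<m}\binom nj\,p^{\,n-j}(q-p)^j .
\]
Then $\chi$ is divisible by $p^{2k}$, and $\chi-q^n$ is divisible by $(p-q)^m$.
For a large constant $C_0$, define the real polynomials
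\begin{equation}\label{eq:U}
\begin{gathered}
 U_1:=-2\nu\Re\big(\chi(p,q)\;\bar z\cdot F(z)\big)+C_0\,|p|^{2k}|x'|^{m+2},\qquad U:=|x|^2+U_1,\\
 V:=\tfrac14|\nabla U|^2,\qquad W:=\tfrac14\Delta U_1 .
\end{gathered}
\end{equation}
The polynomial $U_1$ is homogeneous of degree $n+3=2k+m+2$.

\begin{lem}\label{lem:V}
If $C_0$ is large, then $V\geq|x|^2$, $V=|x|^2+O(|x|^4)$ at $0$, and $|W|\le CV$.
\end{lem}

\begin{proof}
Every monomial of $U_1$ has degree at least $2k$ in $(p,\bar p)$.
So for large $C_0$ we have $U_1\geq0$ and $(p\partial_p+\bar p\partial_{\bar p})U\geq2|p|^{2k}|x'|^{m+2}$.
The first inequality gives $x\cdot\nabla U\geq2|x|^2$, so $V\geq|x|^2$.
The second gives $V\geq|p|^{4k-2}|x'|^{2m+4}$.

Now $|W|\le C|p|^{2k-2}|x'|^{m+2}$.
For $|p|\geq1$ this is at most $CV$ by the second bound.
For $|p|\le1$, take the geometric mean of the two bounds with weight $\frac m{2m+2}$ on the second, and use $\frac{m(4k-2)}{2m+2}\le2k-2$.
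The expansion at $0$ is clear.
\end{proof}

For constants $a,b>0$, to be chosen small, and a parameter $c$, put
\begin{equation}\label{eq:R}
 \ell:=\bar p+\bar q+\bar z\cdot\big(z_0-\nu q^{n-1}F(z)\big),\qquad
 R_c:=\frac{a\,(a-\Re\ell)}{|a-\ell|^2+c},\qquad
 R:=\frac{R_c}{c}\bigg|_{c=b+|\eta|^2}.
\end{equation}
Then $R_0=\Re\frac a{a-\ell}$ and $|R|\le\frac12ab^{-3/2}$.
Let $\mu$ be the denominator $(b+|\eta|^2)(|a-\ell|^2+b+|\eta|^2)$ of $R$, divided by its value at $0$.
It is bounded below by a positive constant.
Our operators are the Friedrichs extensions of
\begin{align}
 H_\epsilon&:=-\hbar^2\Delta+V+\epsilon\hbar^2R,&&\epsilon\in\RR,\label{eq:H}\\
 P_\epsilon&:=\mu\circ\Big(-\hbar^2\Delta+V-12\hbar-2\hbar W+2\hbar^2(\epsilon_0+\epsilon_1R+\epsilon_2W)\Big)\circ\mu,&&\epsilon\in\RR^3,\label{eq:P}
\end{align}
for small $\hbar>0$.
Note that $P_\epsilon=-\hbar^2\operatorname{div}(\mu^2\nabla)+\tilde Q$, where $\tilde Q$ is a real polynomial in $(x,\hbar)$ with $\tilde Q(\cdot,0)=\mu^2V$.

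\subsection{Formal Ground States}\label{ss:formal}

Put
\[
 \Box:=\tfrac14\Delta,\qquad\X:=\tfrac12\nabla U\cdot\nabla,\qquad\cL:=\X-2\hbar\,\Box .
\]
The linear part of $\X$ is the Euler field $x\cdot\nabla$, and
\begin{equation}\label{eq:conj}
 e^{U/2\hbar}\,(-\hbar^2\Delta+V)\,e^{-U/2\hbar}=12\hbar+2\hbar\,(\cL+W).
\end{equation}
Factorial bounds at the bottom of an analytic well are known \cite{HS,MS}.
We need a version that is uniform under anisotropic rescaling, so we include a proof.

\begin{lem}\label{lem:local}
Let $g_0,g_1,\dots,g_N,g_*$ be power series in $x\in\CC^N$, all but possibly $g_0$ vanishing at $0$.
Let $\Box'=\sum c_{il}\partial_i\partial_l$ have constant coefficients.
The equation
\[
 \Big(x\cdot\nabla+\sum_{i\ge1}g_i\partial_i+g_0-\hbar\,\Box'\Big)A=\cE\,(1+g_*)A,\qquad A|_{x=0}=1,
\]
has a unique solution $A=\sum A_j(x)\hbar^j\in\CC[[x,\hbar]]$, $\cE=\sum\cE_j\hbar^j\in\CC[[\hbar]]$.
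There is $\varepsilon_N>0$ such that, if the moduli of all coefficients of the $g$'s and of $\Box'$ sum to less than $\varepsilon_N$, then
\[
 |\cE_j|,\ |A_j(x)|\le2\cdot4^jj!\qquad\text{for }\max_i|x_i|\le\tfrac12 .
\]
The solution depends holomorphically on the data.
\end{lem}

\begin{proof}
The coefficient of $x^\alpha\hbar^j$ in the equation determines $\cE_j$ if $\alpha=0$, and the coefficient of $x^\alpha$ in $A_j$ otherwise.
This is a recursion in $j$ and then in $|\alpha|$, so the formal solution exists and is unique.

For $h=\sum h_{\alpha j}x^\alpha\hbar^j$, put
\[
 \|h\|=\sum|h_{\alpha j}|\,\varpi(|\alpha|,j),\qquad\varpi(i,j)=\frac{(i+j)!}{(i+2j)!}=\prod_{l=1}^j\frac1{i+j+l}.
\]
The weight is submultiplicative and nonincreasing in $i$, so this is a Banach algebra norm.
Let $\mathsf D$ multiply $x^\alpha\hbar^j$ by $1/|\alpha|$ if $\alpha\neq0$, and by $-1$ if $\alpha=0$.
Then $\|\mathsf D\|\le1$, and $\|\mathsf D\,g_i\partial_i\|\le\|g_i\|$ because $g_i(0)=0$.
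Also $\|\mathsf D\,\hbar\,\partial_i\partial_l\|\le2$, because $\varpi(i-2,j+1)=\varpi(i,j)/(i+j)$.

Encode both unknowns in $h=(A-1)+\cE$, so that $\cE=h|_{x=0}$ and $\|h\|=\|A-1\|+\|\cE\|$.
The equation becomes
\[
 h=\mathsf D\Big[\cE\,(A-1)+\cE g_*A-\Big(\sum g_i\partial_i+g_0-\hbar\,\Box'\Big)A\Big].
\]
For small $\varepsilon_N$ the right side is a contraction of the ball $\|h\|\le\frac14$, holomorphic in the data.
The pointwise bounds follow from $1/\varpi(i,j)\le2^{i+2j}j!$.
\end{proof}

Let $f_1,\dots,f_N$ and $\mathsf w$ be holomorphic germs at $0$, with $\mathsf w(0)=1$, and consider
\begin{equation}\label{eq:general}
 \Big(\cL+\theta W+\sum\lambda_if_i\Big)A=\cE\,\mathsf w\,A,\qquad A|_{x=0}=1 .
\end{equation}

\begin{cor}\label{cor:entire}
The series $\cE(\hbar;\theta,\lambda)$ is of factorial type, uniformly for $|\theta|\le2$ and small $\lambda$, and uniformly for $f_i$ bounded on a fixed complex ball.
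The Borel transform of $\cE(\hbar;\theta,\epsilon\hbar)$ is holomorphic in $(t,\epsilon)$ on $\{|t|<r\}\times\CC^N$ for some $r>0$.
\end{cor}

\begin{proof}
Rescale $x$, and then $\hbar$, by small constants.
Since $W(0)=0$, Lemma \ref{lem:local} applies for small $\lambda$.
By Cauchy's inequalities the coefficient of $\hbar^j\lambda^\alpha$ in $\cE$ is at most $C^{j+|\alpha|+1}j!$.
So the Borel transform of $\cE(\hbar;\theta,\epsilon\hbar)$ is majorised by $C\sum_{j,\alpha}|Ct|^{j+|\alpha|}|\epsilon^\alpha|/|\alpha|!$.
\end{proof}

\paragraph{Expectation values.}
For $h\in\CC[[x,\hbar]]$, let $\av h\in\CC[[\hbar]]$ be the Laplace expansion of $\int he^{-U/\hbar}\big/\int e^{-U/\hbar}$.
It satisfies
\begin{equation}\label{eq:parts}
 \av1=1,\qquad\av{\hbar\operatorname{div}v-v(U)}=0\quad\text{for every formal vector field }v .
\end{equation}
In particular $\av{\cL h}=0$ and $\av{h_1\cL h_2}=\av{h_2\cL h_1}$.
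By the recursion above, every series is of the form $\cL h$ plus an element of $\CC[[\hbar]]$.
Hence \eqref{eq:parts} characterises $\av\cdot$ among $\CC[[\hbar]]$-linear functionals.

From now on, unless stated otherwise, $(A,\cE)$ denotes the solution of
\begin{equation}\label{eq:main}
 (\X+\theta W-2\hbar\,\Box)\,A=\cE A,\qquad A|_{x=0}=1 .
\end{equation}
Here $\cE_0=0$, and $A$ does not depend on $\eta$.
Define
\[
 \ex f_\theta:=\frac{\av{fA^2}}{\av{A^2}},\qquad\ex f:=\ex f_1,\qquad\ex f':=\partial_\theta\ex f_\theta\big|_{\theta=0}.
\]
The primed average is needed only for part (3) of the main theorem.
Differentiating \eqref{eq:general} with $\mathsf w=1$, and using the symmetry of $\cL$, gives the Hellmann--Feynman formula
\begin{equation}\label{eq:HF}
 \partial_{\lambda_i}\cE\big|_{\lambda=0}=\ex{f_i}_\theta .
\end{equation}

\paragraph{Spectral meaning.}
These formal series are the actual asymptotic expansions, by the standard argument \cite{Simon,HS}.
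By Lemma \ref{lem:V} and comparison with the harmonic oscillator, $H_\epsilon$ has at most one point of spectrum below $13\hbar$, counted with multiplicity, for small $\hbar$.
Truncating $e^{-U/2\hbar}A$, for the appropriate solution of \eqref{eq:general}, and cutting off near $0$ gives quasimodes of every order with energy $12\hbar+O(\hbar^2)$.
By \eqref{eq:conj} and the spectral theorem, the lowest eigenvalue therefore has the expansion
\begin{equation}\label{eq:EH}
 12\hbar+2\hbar\,\cE(\hbar;1,\epsilon\hbar/2),\qquad\text{where }f_1=R,\ \mathsf w=1 .
\end{equation}
The quasimodes also approximate the ground state in $L^2$.
So the expectation value of the bounded function $R$ in the ground state of $H_0$ has the expansion $\hat R=\ex R$.

In the same way, the quadratic form of the middle factor in \eqref{eq:P} is at least $\hbar\|\cdot\|^2$ on a subspace of codimension one.
Since $\mu$ is bounded below, $P_\epsilon$ has at most one point of spectrum below a fixed positive multiple of $\hbar$.
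The quasimodes $\mu^{-1}e^{-U/2\hbar}A$ have energy $O(\hbar^2)$, so its lowest eigenvalue has the expansion
\begin{equation}\label{eq:EP}
 2\hbar\,\cE(\hbar;0,\epsilon\hbar),\qquad\text{where }(f_0,f_1,f_2)=(1,R,W),\ \mathsf w=\mu^{-2}.
\end{equation}

\subsection{Null Coordinates}\label{ss:null}

We omit the variable $\eta$ until \S\ref{ss:end}, and complexify $\RR^{10}$.
The conjugate coordinates become independent variables.
Put
\[
 \zeta=\bar z,\quad\xi=\bar p+\bar q,\quad w=p-q,\quad y=\bar p;\qquad
 \bz=(z,q),\quad\bze=(\zeta,\xi),\quad\by=(w,y).
\]
Then $|x'|^2=\bze\cdot\bz+wy$, and therefore
\[
 \Box=\partial_{\bz}\cdot\partial_{\bze}+\partial_w\partial_y,\qquad
 \X=\partial_{\bze}U\cdot\partial_{\bz}+\partial_{\bz}U\cdot\partial_{\bze}+\partial_yU\,\partial_w+\partial_wU\,\partial_y .
\]
Write $U=U_0+Y$, where
\begin{equation}\label{eq:U0}
 U_0:=\zeta\cdot\big(z-\nu q^nF(z)\big)+\xi q+wy,\qquad\text{so that}\quad W=-\nu q^n\operatorname{tr}F'(z)+\Box Y .
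\end{equation}

\begin{lem}\label{lem:Y}
Every monomial of $Y$ has either
\begin{enumerate}
\item[(i)] degree at least $m$ in $\by$ and degree at most $3$ in $(z,\bze)$; or
\item[(ii)] degree at least $k$ in $\by$ and degree at most $m+2$ in $(z,\bze)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar F$ be $F$ with conjugated coefficients. Then
\begin{multline*}
 Y=-\nu(\chi-q^n)\,\zeta\cdot F(z)\;-\;\nu\sum_{j<m}\tbinom nj\,y^{n-j}(\xi-2y)^j\;z\cdot\bar F(\zeta)\\
 +\;C_0\,y^k(q+w)^k(\bze\cdot\bz+wy)^{m/2+1}.
\end{multline*}
The first term is of type (i), and the others are of type (ii).
\end{proof}

In particular the null plane $\Pi=\{\bze=0,\ \by=0\}$ is invariant under the flow $dx/ds=-\X$.
On it the flow is $dz/ds=-z+\nu q^nF(z)$, $dq/ds=-q$.
Since $F$ is quadratic, it has the solutions
\begin{equation}\label{eq:solutions}
 \bz=\rho\,\big(Z(\tau),1\big),\qquad\rho=\rho(0)\,e^{-s},\qquad\tau+\rho^\nu=\text{const}.
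\end{equation}
Along them
\begin{equation}\label{eq:dLambda}
 d\tau=\nu\rho^\nu ds\qquad\text{and}\qquad-W\,ds=d\Lambda .
\end{equation}

Let $\mathcal U\subset\CC^{10}$ be the basin of attraction of $0$ for the flow in real time.
It is open.
Each $A_j$ extends holomorphically to $\mathcal U$, by integrating the transport equations contained in \eqref{eq:main} along the flow lines.
Since $\DD$ is convex, \eqref{eq:solutions} shows that
\begin{equation}\label{eq:basin}
 \rho\,(Z(\tau),1)\in\mathcal U\qquad\text{whenever }\tau\in\DD\text{ and }\tau+\rho^\nu\in\DD .
\end{equation}
Let $x_0\in\Pi$ be the point $\bz_0=(z_0,1)$.
Then $\sigma x_0\in\mathcal U$ for $\sigma\in\DD$.
The leading transport equation $(\X+\theta W)A_0=0$ and \eqref{eq:dLambda} give
\begin{equation}\label{eq:A0}
 A_0(\sigma x_0)=e^{\theta\Lambda(\sigma^\nu)} .
\end{equation}

Give $w$ and $y$ \emph{weight} $1$, give $\hbar$ weight $2$, and give the other variables weight $0$.

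\begin{lem}\label{lem:weight}
Every monomial of $A(x,\hbar)-A_0|_\Pi(\bz)$ has weight at least $m-2$.
\end{lem}

\begin{proof}
Let $\mathcal J$ be the ideal of series all of whose monomials have weight at least $m-2$.
If $Y$ is omitted, then $\X+\theta W$ preserves functions of $\bz$, and $\Box$ annihilates them.
So \eqref{eq:main} then has a solution with $\cE=0$ and with $A$ a function of $\bz$ alone.
By Lemma \ref{lem:Y}, the terms that $Y$ contributes to \eqref{eq:main} take values in $\mathcal J$.
No other term lowers the weight.
Hence the two recursions agree modulo $\mathcal J$.
Setting $\hbar$, $\by$ and $\bze$ to zero identifies the function of $\bz$ as $A_0|_\Pi$.
\end{proof}

\section{Non-Resurgence of Ground States}

\paragraph{Recollection.}
The potential $V$ and the observables $R_c$ and $R$ are defined in \eqref{eq:U} and \eqref{eq:R}.
The operators $H_\epsilon$ and $P_\epsilon$ are defined in \eqref{eq:H} and \eqref{eq:P}.
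The expansion of the expectation value of $R$ in the ground state of $-\hbar^2\Delta+V$ is $\hat R=\ex R$.
This series and the two energy series \eqref{eq:EH} and \eqref{eq:EP} are of factorial type, by Corollary \ref{cor:entire} and \eqref{eq:HF}.

\subsection{Main Results}

\begin{theorem}[failure of quantum resurgence]\label{thm:main}
Choose $a>0$ sufficiently small, and then $b\in(0,a/4)$ sufficiently small.
\begin{enumerate}
\item[(1)] There is a holomorphic function $\varphi$ on $|t|<a$ such that $\varphi(t)-\Theta((t/a)^\nu)$ is bounded and
\[
 \Bo[\hbar\hat R](t)-\varphi(t+b)\log(1+t/b)
\]
extends holomorphically to $|t|<3b$.
The circle $|t|=a$ is the natural boundary of $\varphi$, and $\hat R$ has a natural barrier.
\item[(2)] For almost every $\epsilon\in\RR$, the expansion of the lowest eigenvalue of $H_\epsilon$ has a natural barrier.
\item[(3)] For almost every $\epsilon\in\RR^3$, the Borel transform of the expansion of the lowest eigenvalue of $P_\epsilon$ is not endlessly continuable.
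\end{enumerate}
\end{theorem}

The proof rests on three propositions.
The first controls the WKB amplitude to all orders, up to the edge of the disc $\{\sigma x_0:\sigma\in\DD\}$.
From here on, $|\cdot|$ is the maximum norm on complex vectors.

\begin{prop}[amplitude]\label{prop:amplitude}
There are $\delta_0,C>0$ with the following property.
Let $\sigma\in\DD$ and $\delta=\delta_0(1-|\sigma|)$, and let $\theta=1$ or $|\theta|\le\delta$.
Then the germ of each $A_j$ at $\sigma x_0$ extends holomorphically to the polydisc
\begin{equation}\label{eq:polydisc}
 |\bz-\sigma\bz_0|\le\delta^{4M+1},\qquad|\bze|\le\delta^{-4M-1},\qquad|\by|\le\delta^{1/8},
\end{equation}
and satisfies $|A_j|\le C^{j+1}\delta^{-3-j/4}j!$ there.
\end{prop}

The polydisc is very thin in $\bz$ and correspondingly long in $\bze$.
This is enough, because $\Box$ only sees the product of these two radii.

\begin{prop}[natural boundary]\label{prop:boundary}
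For small $a$, the germs
\[
 \Bo\ex{R_0}(a\sigma)-\Theta(\sigma^\nu)\qquad\text{and}\qquad\Bo\ex{R_0}'(a\sigma)-2\Lambda(\sigma^\nu)
\]
extend to bounded holomorphic functions of $\sigma\in\DD$.
Hence the circle $|t|=a$ is the natural boundary of both $\Bo\ex{R_0}$ and $\Bo\ex{R_0}'$.
\end{prop}

\begin{prop}[first singularity]\label{prop:log}
For fixed $a$ and small $b$, the germ
\[
 \Bo\big[\hbar\ex R\big](t)-\Bo\ex{R_0}(t+b)\,\log(1+t/b)
\]
extends holomorphically to $|t|<3b$.
The same holds with $\ex\cdot'$ in place of $\ex\cdot$.
\end{prop}

We prove Proposition \ref{prop:amplitude} in \S\S\ref{ss:tubes}--\ref{ss:iteration}, and Proposition \ref{prop:boundary} in \S\ref{ss:boundary}.
Proposition \ref{prop:log} and the Theorem are proved in \S\ref{ss:end}.

\subsection{The Complex Flow Near the Null Plane}\label{ss:tubes}

Fix $\sigma$, $\delta$ and $\theta$ as in Proposition \ref{prop:amplitude}.
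In this subsection and the next, $C$ denotes constants independent of $\sigma$, $\delta_0$, $\theta$ and $j$.
We take $\delta_0$ so small that such constants can be absorbed into negative powers of $\delta$.

\paragraph{The reference trajectory.}
Let $\tau$ run along the contour of Lemma \ref{lem:contour} from $0$ to $\tau_*=\sigma^\nu$.
By (a), $1-|\tau|\geq1-|\tau_*|\geq\delta$.
Let $\rho=(\tau_*-\tau)^{1/\nu}$ and $s=\log(\sigma/\rho)$ be the continuous branches starting at $\sigma$ and $0$.
Stop at the first point where $|\rho|\le\delta^{4M}$.
If $|\sigma|\le\delta^{4M}$, stop at once, with $s=0$.

Parametrise the curve $s$ by its arclength $r\in[0,L]$, and write $\dot s=ds/dr$.
By \eqref{eq:solutions} and \eqref{eq:basin}, the point $x(r)=\rho\,(Z(\tau),1)\in\Pi$ stays in $\mathcal U$, starts at $\sigma x_0$, and solves
\begin{equation}\label{eq:flow}
 dx/dr=-\dot s(r)\,\X(x).
\end{equation}

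We have $|ds|=|d\tau|/(\nu|\tau_*-\tau|)$.
By (b), this is at most $3|dl|/(\nu l)$, where $l$ is the remaining length of the contour.
If $L>0$, then $l$ decreases from at most $3$ to at least $\delta^{4M\nu}$.
Property (b) also gives $|\tau_*-\tau(r')|\le3|\tau_*-\tau(r)|$ for $r\le r'$.
Thus
\begin{equation}\label{eq:length}
 L\le C\log(1/\delta)\le\delta^{-1/8},\qquad|\rho(r')|\le3|\rho(r)|\quad(r\le r').
\end{equation}
Moreover $|q(r)|\le2$, and $|z(r)|\le C\delta^{-2}|\rho(r)|$ by Lemma \ref{lem:Theta}.
In particular
\begin{equation}\label{eq:endpoint}
 |\bz(L)|\le\delta^{3M}.
\end{equation}

\paragraph{The linearised flow.}
Let $\mathcal K(r',r)$, $r\le r'$, be the propagator of the linearisation of \eqref{eq:flow} along $x(r)$.
By Lemma \ref{lem:Y}, $Y$ does not contribute to it.
So by \eqref{eq:U0} it is block diagonal in $(\bz,\bze,\by)$.

The $\by$-block is the scalar $e^{s(r)-s(r')}$, of modulus at most $3$ by \eqref{eq:length}.
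The $\bz$-block is triangular.
Its diagonal entries are this scalar times $\mathsf K(\tau(r'),\tau(r))$, and the scalar itself.
The $\bze$-block solves the equation with the transposed coefficient matrix.
Since $F'$ is symmetric, it has the same diagonal entries.
In both equations the off-diagonal coefficient is $\nu nq^{n-1}F(z)=O(\delta^{-4})$.
By Proposition \ref{prop:propagator} and Duhamel's formula, both blocks have norm at most
\begin{equation}\label{eq:blocks}
 C(1+L)\,\delta^{-M_0-4}\le\delta^{-M}.
\end{equation}

\paragraph{Tubes.}
Put
\[
 r_1=\delta^{3M},\qquad r_2=\delta^{-6M},\qquad r_3=\delta^{1/16}.
\]
For a vector $v=(\bz,\bze,\by)$ define
\[
 \|v\|=\max\Big(\frac{|\bz|}{r_1},\frac{|\bze|}{r_2},\frac{|\by|}{r_3}\Big),\qquad\|v\|_r=\max_{r\le r'\le L}\|\mathcal K(r',r)v\| .
\]
Then $\|\mathcal K(r',r)v\|_{r'}\le\|v\|_r$, and by \eqref{eq:blocks}
\begin{equation}\label{eq:norms}
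 \|v\|\le\|v\|_r\le\max\big(\delta^{-4M}|\bz|,\ \delta^{5M}|\bze|,\ 3\delta^{-1/16}|\by|\big).
\end{equation}
Our choice of $m$ and $k$ gives $\frac{m-2}{16}-18M\geq5M$ and $\frac{k-2}{16}-6M(m+2)\geq5M$.
So Lemma \ref{lem:Y} has the following consequence:
\begin{equation}\label{eq:Ysmall}
\begin{gathered}
 \text{on the set }|z|,|\bze|\le8r_2,\ |q|\le8,\ |\by|\le8r_3,\text{ every monomial of }Y\\
 \text{and of its derivatives of order at most $2$ is bounded by }C\delta^{5M}.
\end{gathered}
\end{equation}
For $\frac14\le\alpha\le\frac12$, define the convex domains
\[
 \Omega_r(\alpha):=\big\{x:\ \|x-x(r)\|_r<\alpha+\delta r\big\}.
\]
Since $\delta L\le\frac14$, they lie in $\{\|x-x(r)\|<\frac34\}$.

\begin{lem}\label{lem:tubes}
The following statements hold for $0\le r\le r'\le L$.
\begin{enumerate}
\item[(1)] The flow map $\mathsf f_{r',r}$ of \eqref{eq:flow} is defined on $\Omega_r(\alpha)$ and sends it into $\Omega_{r'}(\alpha)$.
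\item[(2)] $|W(x)-W(x(r))|\le\delta$ on $\Omega_r(\frac12)$.
\item[(3)] If $h$ is holomorphic on $\Omega_r(\alpha+\beta)$, then $|\Box h|\le C\beta^{-2}\delta^{-1/8}\sup|h|$ on $\Omega_r(\alpha)$.
\item[(4)] $\Omega_0(\frac14)$ contains the polydisc \eqref{eq:polydisc}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v=x-x(r)$ with $\|v\|\le1$, and let $\mathsf n(r,v)$ be the nonlinear remainder in the equation for $v$.
Apart from the term $wy$, the polynomial $U_0$ is linear in $\bze$, and the second derivatives of its coefficients are $O(\delta^{-4})$.
So $U_0$ contributes at most $C\delta^{-4}r_1^2$ to the $\bz$-component of $\mathsf n$, at most $C\delta^{-4}r_1r_2$ to the $\bze$-component, and nothing to the $\by$-component.
By \eqref{eq:Ysmall}, $Y$ contributes at most $C\delta^{5M}$ to each component.
Hence \eqref{eq:norms} gives
\[
 \|\mathsf n(r,v)\|_r\le C\delta^{2M-4}+C\delta^M\le\delta .
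\]
By Duhamel's formula, $\|v(r')\|_{r'}\le\|v(r)\|_r+\delta(r'-r)$ for as long as $\|v\|\le1$.
A solution starting in $\Omega_r(\alpha)$ therefore never reaches $\|v\|=1$, and (1) follows.

By \eqref{eq:U0} and \eqref{eq:Ysmall}, $|W(x)-W(x(r))|\le C\delta^{-2}r_1+C\delta^{5M}$, which gives (2).

By \eqref{eq:norms}, around each point of $\Omega_r(\alpha)$ the domain $\Omega_r(\alpha+\beta)$ contains the polydisc with radii $\beta\delta^{4M}$, $\beta\delta^{-5M}$ and $\beta\delta^{1/16}/3$.
Cauchy's inequalities for $\partial_{\bz}\cdot\partial_{\bze}+\partial_w\partial_y$ give (3).

On the polydisc \eqref{eq:polydisc} we have $\|x-x(0)\|_0\le\max(\delta,\delta^{M-1},3\delta^{1/16})<\frac14$, which is (4).
\end{proof}

\subsection{The Method of Successive Approximations}\label{ss:iteration}

We bound the amplitude at the end of the tube, and then transport the bound back to its beginning.

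\begin{proof}[Proof of Proposition \ref{prop:amplitude}]
Rescale $(\bz,\bze,\by)$ by $(4r_1,4r_2,4r_3)$, and rescale $\hbar$ by a small constant times $r_3^2$.
Since $r_1r_2\geq1$, the operator $2\hbar\,\Box$ then has small coefficients.
The rescaled coefficients of $\X-x\cdot\nabla$ and of $W$ are small too.
Those coming from $U_0$ are $O(r_1^{n+1})$, because $U_0$ is linear in $\bze$.
Those coming from $Y$ are $O(\delta^{5M}/r_1)$, by \eqref{eq:Ysmall}.
So Lemma \ref{lem:local} gives
\begin{equation}\label{eq:terminal}
 |A_j|\le C^{j+1}\delta^{-j/8}j!\qquad\text{on }\{\|x\|\le2\}.
\end{equation}
By \eqref{eq:endpoint}, this polydisc contains $\Omega_L(\frac12)$.
The flow in real time contracts it to $0$, so on it the $A_j$ are the functions defined on $\mathcal U$ in \S\ref{ss:null}.

For $x$ near $x(r)$, define
\[
 \tilde A(r,x):=\exp\big(\theta\Lambda(\tau(r))+s(r)\,\cE\big)\,A(x).
\]
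Then $\tilde A(0,\cdot)$ is the germ of $A$ at $\sigma x_0$.
By \eqref{eq:main} and \eqref{eq:dLambda}, along any solution $x$ of \eqref{eq:flow} close to the reference trajectory,
\[
 \frac d{dr}\tilde A=\dot s\,\Big(\theta\big(W(x)-W(x(r))\big)-2\hbar\,\Box\Big)\tilde A .
\]
Introduce the integrating factor
\[
 \mathsf m_{r',r}(x):=\exp\Big(-\theta\int_r^{r'}\big(W(\mathsf f_{r'',r}x)-W(x(r''))\big)\,\dot s(r'')\,dr''\Big).
\]
By Lemma \ref{lem:tubes}(1,2), it is holomorphic on $\Omega_r(\frac12)$ and bounded there by $e^{\delta L}\le2$.
Integrating from $r$ to $L$ gives $\tilde A=\mathsf b+\hbar\,\mathcal T\tilde A$, where
\begin{align*}
 \mathsf b(r,x)&:=\mathsf m_{L,r}(x)\,\tilde A(L,\mathsf f_{L,r}x),\\
 (\mathcal Th)(r,x)&:=2\int_r^L\mathsf m_{r',r}(x)\,(\Box h)(r',\mathsf f_{r',r}x)\,\dot s(r')\,dr' .
\end{align*}
Comparing powers of $\hbar$, we obtain an identity of germs along the reference trajectory:
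\begin{equation}\label{eq:neumann}
 \tilde A_j=\sum_{i=0}^j\mathcal T^i\,\mathsf b_{j-i}.
\end{equation}
By Lemma \ref{lem:tubes}(1), the right side is holomorphic on all of $\Omega_r(\frac12)$.
It remains to bound it.

Lemma \ref{lem:Theta} gives $|e^{\theta\Lambda(\tau(L))}|\le C\delta^{-3}$, both for $\theta=1$ and for $|\theta|\le\delta$.
The series $\cE$ has no constant term and is of factorial type uniformly in $\theta$, and $|s(L)|\le\delta^{-1/8}$.
So the coefficient of $\hbar^j$ in $e^{s(L)\cE}$ is at most $C^{j+1}\delta^{-j/8}j!$.
Together with \eqref{eq:terminal}, this yields
\[
 |\mathsf b_j(r,\cdot)|\le C^{j+1}\delta^{-3-j/8}j!\qquad\text{on }\Omega_r(\tfrac12).
\]
To bound $\mathcal T^i$ for $i\geq1$, apply Lemma \ref{lem:tubes}(3) $i$ times with $\beta=1/(4i)$.
The $i$ integration variables are ordered, so they range over a simplex of volume at most $L^i/i!$.
By \eqref{eq:length}, on $\Omega_0(\frac14)$ we get
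\[
 |\mathcal T^ih|\le\big(Ci^2\delta^{-1/8}\big)^i\,\frac{L^i}{i!}\,\sup|h|\le i!\,\big(C\delta^{-1/4}\big)^i\sup|h| ,
\]
where the supremum is over all the domains $\Omega_r(\frac12)$.
Insert these two bounds into \eqref{eq:neumann}, and use $i!\,(j-i)!\le j!$ and Lemma \ref{lem:tubes}(4).
\end{proof}

\subsection{The Natural Boundary}\label{ss:boundary}

From now on $\delta_0$ is fixed, and constants may depend on it.
They do not depend on $a$.

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
\emph{Step 1: Gaussian coordinates.}
Replace $\xi$ by $\xi'=\xi-\nu q^{n-1}\zeta\cdot F(z)$, and write $\bze'=(\zeta,\xi')$.
This polynomial change of coordinates has Jacobian $1$ and fixes $\Pi$ pointwise.
In the new coordinates,
\[
 U_0=\bze'\cdot\bz+wy,\qquad\ell=\bze'\cdot\bz_0 .
\]
Let $\av\cdot_0$ be the formal Gaussian average with weight $e^{-U_0/\hbar}$.
It sends $\bz^\alpha\bze'^{\,\alpha}(wy)^l$ to $\alpha!\,l!\,\hbar^{|\alpha|+l}$, and all other monomials to $0$.
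Since $Y$ vanishes to order at least $3$ along $\by=0$, the quotient $\av{he^{-Y/\hbar}}_0/\av{e^{-Y/\hbar}}_0$ is a well-defined power series.
It satisfies \eqref{eq:parts}, so it equals $\av h$.

For $\sigma\in\DD$, translate by $\sigma x_0$ in the new coordinates, and define
\[
 \mathsf N(\sigma,\hbar):=\big\langle(A^2e^{-Y/\hbar})(\,\cdot+\sigma x_0)\big\rangle_0,\qquad
 G(\sigma,\hbar)=\sum_jG_j(\sigma)\hbar^j:=\frac{\mathsf N(\sigma,\hbar)}{\mathsf N(0,\hbar)}.
\]
Each $G_j$ is holomorphic in $\sigma\in\DD$ and in $\theta$.
The constant vector field $\partial=\bz_0\cdot\partial_{\bz}$ satisfies $\partial U_0=\ell$ and $\partial\ell=0$.
Integration by parts therefore gives $\av{\ell^ih}_0=\hbar^i\av{\partial^ih}_0$, and hence
\[
 \big\langle\!\big\langle\tfrac a{a-\ell}\big\rangle\!\big\rangle_\theta=\sum_{i,j\geq0}a^{-i}\,G_j^{(i)}(0)\,\hbar^{i+j}.
\]
Let $I$ denote integration from $0$.
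As an identity of power series in $\sigma$, we obtain
\begin{equation}\label{eq:key}
 \Bo\big\langle\!\big\langle\tfrac a{a-\ell}\big\rangle\!\big\rangle_\theta(a\sigma)=\sum_{j\geq0}a^j\,(I^jG_j)(\sigma).
\end{equation}

\emph{Step 2: low orders.}
By Lemmas \ref{lem:Y} and \ref{lem:weight}, the series $A^2e^{-Y/\hbar}$ differs from $(A_0|_\Pi)^2$ by terms of weight at least $m-2$.
Such terms contribute $O(\hbar^{m/2-1})$ to $\mathsf N$.
The Gaussian average of a function of $\bz$ is its value at $0$.
So, by \eqref{eq:A0},
\begin{equation}\label{eq:low}
 G_0(\sigma)=e^{2\theta\Lambda(\sigma^\nu)},\qquad G_j=0\quad\text{for }0<j<\tfrac m2-1 .
\end{equation}
This holds for small $\sigma$, and hence on all of $\DD$.

\emph{Step 3: all orders.}
Let $\delta$ and $\theta$ be as in Proposition \ref{prop:amplitude}.
Consider the polydisc centred at $\sigma x_0$ with radii $\delta^{4M+1}$ in $\bz$, $\delta^{-4M-3/4}$ in $\bze'$, and $\delta^{1/8}$ in $\by$.
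On it $\bz$ is bounded, so $|\bze|\le C|\bze'|$.
For small $\delta_0$ it therefore lies in \eqref{eq:polydisc}.
The radii of each of the five dual pairs of coordinates have product $\kappa=\delta^{1/4}$, and $|Y|\le\kappa$ by \eqref{eq:Ysmall}.

If $h$ is holomorphic on this polydisc, Cauchy's inequalities bound the coefficient of $\hbar^i$ in its Gaussian average by $5^ii!\,\kappa^{-i}\sup|h|$.
Expand $e^{-Y/\hbar}$ in powers $Y^l$.
Only $l\le2j$ contributes at order $\hbar^j$, because $Y$ vanishes to order at least $3$ at the centre.
So the coefficient of $\hbar^j$ in the average of $he^{-Y/\hbar}$ is at most
\[
 \sum_{l=0}^{2j}5^{j+l}\,\frac{(j+l)!}{l!}\,\kappa^{-j}\sup|h|\le C^{j+1}\kappa^{-j}j!\,\sup|h| .
\]
Apply this to the coefficients of $A^2$, using Proposition \ref{prop:amplitude}.
The case $\sigma=0$ shows that $\mathsf N(0,\hbar)=1+O(\hbar)$ is of factorial type, uniformly in $\theta$, and so is its inverse.
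Therefore
\[
 |G_j(\sigma)|\le C^{j+1}j!\,(1-|\sigma|)^{-6-j/4}\qquad\text{for }\theta=1\text{ and for }|\theta|\le\delta .
\]
Let $g_j$ denote either $G_j|_{\theta=1}$ or $\partial_\theta G_j|_{\theta=0}$.
By Cauchy's inequality in $\theta$, in both cases
\begin{equation}\label{eq:gj}
 |g_j(\sigma)|\le C^{j+1}j!\,(1-|\sigma|)^{-7-j/4}.
\end{equation}

\emph{Step 4: summation.}
On the segment from $0$ to $\sigma$ we have $|\sigma-\sigma'|\le1-|\sigma'|$.
For $j\geq\frac m2-1\geq11$, the bound \eqref{eq:gj} therefore gives
\[
 |I^jg_j(\sigma)|=\bigg|\int_0^\sigma\frac{(\sigma-\sigma')^{j-1}}{(j-1)!}\,g_j(\sigma')\,d\sigma'\bigg|
 \le j\,C^{j+1}\int_0^1(1-v)^{3j/4-8}\,dv\le j\,C^{j+1}.
\]
Take $a<1/C$.
By \eqref{eq:low}, the terms with $j\geq1$ in \eqref{eq:key} at $\theta=1$ sum to a bounded holomorphic function on $\DD$, and so do their $\theta$-derivatives at $\theta=0$.
The term $j=0$ is $\Theta(\sigma^\nu)$ in the first case and $2\Lambda(\sigma^\nu)$ in the second.

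The averages $\ex\cdot$ and $\ex\cdot'$ commute with complex conjugation, because $U$ is real.
So passing from $a/(a-\ell)$ to its real part $R_0$ replaces the Borel transform $\Phi(t)$ by $\frac12\big(\Phi(t)+\overline{\Phi(\bar t)}\big)$.
This leaves the leading terms unchanged, since they have real Taylor coefficients, and it keeps the remainder bounded.
By Lemma \ref{lem:Theta}, both Borel transforms are thus unbounded near every point of the circle $|t|=a$.
\end{proof}

\subsection{Smooth Observables and Ground State Energies}\label{ss:end}

We now restore the variable $\eta$.

\begin{proof}[Proof of Proposition \ref{prop:log}]
For complex $|c|<a^2/2$, the function $R_c$ is holomorphic and bounded on a fixed complex ball around $0$.
By Corollary \ref{cor:entire} and \eqref{eq:HF}, the function $\Psi(c,t):=\Bo\ex{R_c}(t)$ is holomorphic near $(0,0)$.
Choose $b<a/4$ so small that it is holomorphic for $|c|,|t|<6b$.

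The amplitude $A$ does not depend on $\eta$, and the Gaussian average of $|\eta|^{2i}$ is $i!\,\hbar^i$.
Hence
\[
 \ex R=\sum_{i\ge0}\hbar^i\,\partial_c^i\big(c^{-1}\ex{R_c}\big)\big|_{c=b},
 \qquad\text{and so}\qquad
 \Bo\big[\hbar\ex R\big](t)=\int_0^t\frac{\Psi(b+v,\,t-v)}{b+v}\,dv .
\]
At $v=-b$ the numerator equals $\Psi(0,t+b)$.
So the integrand is $\Psi(0,t+b)/(b+v)$ plus a function holomorphic for $|v|,|t|<3b$.
Integration gives the claim.
The argument for $\ex\cdot'$ is identical, because Corollary \ref{cor:entire} is uniform in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $\varphi=\Bo\ex{R_0}$, and combine Propositions \ref{prop:boundary} and \ref{prop:log} with Lemma \ref{lem:barrier}.
The same three results show that $\ex R'$ has a natural barrier too.

\smallskip
(2) By Corollary \ref{cor:entire}, the Borel transform of \eqref{eq:EH} is holomorphic on $\{|t|<r\}\times\CC$.
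By \eqref{eq:HF}, its coefficient of $\epsilon$ is $\Bo[\hbar^2\hat R]$.
By Lemma \ref{lem:hartogs}, for almost every real $\epsilon$, each path admissible for the energy is admissible for $\Bo[\hbar^2\hat R]$.
By (1), these paths are not dense.

\smallskip
(3) Write $\cE^\mu(\hbar;\lambda_0,\lambda_1,\lambda_2)$ for the solution of \eqref{eq:general} with $\theta=0$ and the data of \eqref{eq:EP}.
By Corollary \ref{cor:entire}, Lemma \ref{lem:hartogs} applies to the Borel transform of \eqref{eq:EP}.
Suppose that this Borel transform is endlessly continuable for some $\epsilon$ outside the null set of that lemma.
Then every Taylor coefficient of $\cE^\mu$ with respect to $\lambda$ belongs to the algebra of Theorem \ref{thm:KS}.

Let $\cE^1(\hbar;\lambda_1,\lambda_2)$ be the solution of \eqref{eq:general} with $\theta=0$, $\mathsf w=1$ and $(f_1,f_2)=(R,W)$.
It vanishes at $\lambda=0$, because $\cL1=0$.
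Its eigenfunction is annihilated by $\cL-\cE^1+\lambda_1R+\lambda_2W$.
So uniqueness of formal solutions gives
\[
 \cE^\mu\big(\hbar;\,-\cE^1(\hbar;\lambda_1,\lambda_2),\,\lambda_1,\,\lambda_2\big)=0 .
\]
Moreover $\partial_{\lambda_0}\cE^\mu|_{\lambda=0}=1+O(\hbar)$.
By implicit differentiation, each Taylor coefficient of $\cE^1$ is a polynomial in the Taylor coefficients of $\cE^\mu$ and in the inverse of this series.
By Theorem \ref{thm:KS}, each therefore has an endlessly continuable Borel transform.

But $\lambda_2$ plays the role of $\theta$, so \eqref{eq:HF} gives $\partial_{\lambda_1}\partial_{\lambda_2}\cE^1|_{\lambda=0}=\ex R'$.
This series has a natural barrier, which is a contradiction.
\end{proof}

\end{document}
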